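\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\PG}{\textup{PG}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\DeclareMathOperator{\disc}{disc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title[Small $m$-ovoids of parabolic quadrics]{The non-existence of small $m$-ovoids of parabolic quadrics of prime order}
\author{Claude}
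\date{Autonomous unpublished manuscript}
\keywords{$m$-ovoids, parabolic quadrics, generalized quadrangles, $\cQ(4,q)$, quadratic character}
\subjclass[2020]{Primary 51E12; Secondary 05B25, 51A50, 51E20}

\begin{abstract}
An $m$-ovoid of the parabolic quadric $\cQ(4,q)$ is a point set containing exactly $m$ points of each line of the quadric. For odd $q$, it is an open problem to decide which values of $m$ occur, even for $m=2$. Ball, Govaerts and Storme determined the $1$-ovoids when $q$ is a prime $p$. We prove that $\cQ(4,p)$ has no $2$-ovoid for $p\geq 11$, which settles the case $m=2$ over prime fields. More generally, we show that every $m$-ovoid of $\cQ(4,p)$ with $m\geq2$ satisfies $m>p^{2/3}/10$. We also obtain a lower bound that is polynomial in $p$ for the parabolic quadrics of every higher rank.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Let $q$ be a prime power, and let $\cQ(2n,q)$ be the parabolic quadric of $\PG(2n,q)$, where $n\geq2$. Its maximal subspaces are called generators. For a positive integer $m$, a set $\cO$ of points of $\cQ(2n,q)$ is an \emph{$m$-ovoid} if each generator contains exactly $m$ points of $\cO$; an \emph{ovoid} is a $1$-ovoid. Thas \cite{Thas1989} introduced this notion for generalized quadrangles, following Segre's work on regular systems of the Hermitian surface \cite{Segre1965}. A general theory was developed in \cite{BKLP2007,BLP2009}.

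The basic problem is to find the values of $m$ for which an $m$-ovoid exists. For the generalized quadrangle $\cQ(4,q)$ with $q$ even, all values $1\leq m\leq q$ occur \cite{CCEM2008}. For odd $q$, few values are known to occur. The elliptic hyperplane sections are ovoids, and the hemisystems of Cossidente and Penttila \cite{CP2005} yield $(q+1)/2$-ovoids. Feng, Momihara and Xiang \cite{FMX2016} constructed $(q-1)/2$-ovoids for $q\equiv3\pmod4$, and Feng and Tao \cite{FT2020} did so for $q\equiv1\pmod 4$, $q>5$. The complement of an $m$-ovoid is a $(q+1-m)$-ovoid. According to the computations recorded by Bamberg, Devillers and Schillewaert \cite{BDS2012}, $2$-ovoids exist for $q=3,5$ and do not exist for $q=7,9$. To our knowledge, the existence of a $2$-ovoid was undecided for every odd $q\geq11$, and no value of $m$ had been excluded for infinitely many odd $q$.

More is known for $m=1$. Ball \cite{Ball2004} proved that an ovoid of $\cQ(4,q)$ meets every elliptic section in $1$ modulo $p$ points, where $p$ is the characteristic. Ball, Govaerts and Storme \cite{BGS2006} combined this congruence with a counting argument to show that, for $p$ prime, every ovoid of $\cQ(4,p)$ is an elliptic section. By a theorem of O'Keefe and Thas \cite{OT1995}, it follows that $\cQ(6,p)$ has no ovoid for $p>3$. Gunawardena and Moorhouse \cite{GM1997} excluded ovoids of $\cQ(2n,q)$ for $n\geq4$. The lower bounds on $m$ in \cite{BKLP2007,DMS2024} concern elliptic, symplectic and Hermitian polar spaces, and do not apply to parabolic quadrics of odd order.

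Here we treat arbitrary $m$ over prime fields. The main theorem shows that there is a long gap after $m=1$.

\begin{thm}\label{thm_main}
Let $p$ be an odd prime. If $\cQ(4,p)$ has an $m$-ovoid with $2\leq m\leq p-1$, then
\[
 \min\{m,\,p+1-m\}>\max\Bigl\{\sqrt p-4,\ \frac{p^{2/3}}{10}\Bigr\}.
\]
\end{thm}

For $m=2$, the method covers all primes beyond the range of the computations.

\begin{thm}\label{thm_two}
If $p\geq11$ is a prime, then $\cQ(4,p)$ has no $2$-ovoid.
\end{thm}

Together with the results for $p\leq7$ quoted above, this shows that, for an odd prime $p$, the quadrangle $\cQ(4,p)$ has a $2$-ovoid if and only if $p\in\{3,5\}$. In higher rank we prove the following bound, in which we have not tried to optimize the exponent.

\begin{thm}\label{thm_rank}
Let $p$ be an odd prime and $n\geq3$. If $\cQ(2n,p)$ has an $m$-ovoid, then $m>p^{1/9}/100$.
\end{thm}

Thus, for each $m\geq2$, there are only finitely many primes $p$ for which some quadric $\cQ(2n,p)$ with $n\geq2$ has an $m$-ovoid.

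One of our counts involves the invariant on which Li and Xiang \cite{LX2026} base their classification of non-solvable transitive BLT-sets: the square class of $B(\bfx,\bfy)B(\bfy,\bfz)B(\bfz,\bfx)$, where $B$ is the bilinear form of the quadric. By a criterion of Bader, O'Keefe and Penttila \cite{BOP2004}, this class is constant on a BLT-set, and Li and Xiang turn it into a sign character of a group of automorphisms. The same sign defines the two-graph of an ovoid in \cite{GM1997}. On an $m$-ovoid the sign is not constant, and no group is available, but its \emph{sum} can be evaluated exactly. This gives an identity for the intersection numbers of $\cO$ with the elliptic sections through a point. Over a prime field, Ball's congruence makes every term of the identity non-negative. The idea of playing this congruence against moments is taken from \cite{BGS2006}. The new steps are an inequality obtained from the sections tangent to a given one, and its application to the signed function that remains when the sections almost contained in $\cO$ are subtracted.

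Section \ref{sec:2} contains the square-class sum, the congruence and the moment identities. In Section \ref{sec:3}, we prove Theorem \ref{thm_two} and the bound $m>\sqrt p-4$. The proof of Theorem \ref{thm_main} is completed in Section \ref{sec:4}, and Theorem \ref{thm_rank} is proved in Section \ref{sec:5}. Section \ref{sec:6} gives the dual statement and lists what remains open. None of our proofs uses a computer.

\section{Preliminaries}\label{sec:2}

In this section, $q$ is any power of an odd prime $p$, and $\chi$ is the quadratic character of $\F_q$. Let $Q$ be a non-degenerate quadratic form on $V=\F_q^5$ with polar form $B$, and let $\disc(Q)$ be the determinant of a Gram matrix of $B$. Write $\cQ=\cQ(4,q)$. This is a generalized quadrangle with $(q+1)(q^2+1)$ points, $q+1$ points on each line and $q+1$ lines through each point. Two distinct points $x,y\in\cQ$ are \emph{collinear} if $y\in x^\perp$.

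For a non-singular point $\la\bfw\ra$, the section $\la\bfw\ra^\perp\cap\cQ$ is an elliptic or a hyperbolic quadric, according to the square class of $Q(\bfw)$. Let $\cE$ be the set of elliptic sections. We use the following standard facts; see \cite{HT2016}. Each $E\in\cE$ is an ovoid, with $q^2+1$ points. A point lies on $q^2(q-1)/2$ members of $\cE$, and two non-collinear points lie on $q(q-1)/2$ members. The set $y^\perp\cap E$ has one point if $y\in E$, and $q+1$ points if $y\in\cQ\setminus E$. Two distinct members $E,E'$ of $\cE$ share $1$ or $q+1$ points. In the first case we call them \emph{tangent} and write $E\sim E'$. Hence, for any function $k$ on $\cE$,
\begin{equation}\label{eqn_average}
 \sum_{x\in E}\sum_{E'\ni x}k(E')=(q+1)\sum_{E'\in\cE}k(E')+q(q-1)k(E)-q\sum_{E'\sim E}k(E').
\end{equation}

For a function $f$ on $\cQ$ and a set or subspace $X$, put $f(X):=\sum_{x\in X\cap\cQ}f(x)$. A \emph{weighted $m$-ovoid} is a function $f:\cQ\to\Z$ with $f(\ell)=m$ for every line $\ell$ of $\cQ$. Here negative values of $f$, and $m=0$, are allowed. We identify an $m$-ovoid with its characteristic function. Counting along lines gives
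\begin{equation}\label{eqn_basic}
 f(\cQ)=m(q^2+1),\qquad f(x^\perp)=m(q+1)-qf(x),\qquad f(H)=m(q+1)
\end{equation}
for every $x\in\cQ$ and every hyperbolic section $H$. To $f$ we attach the quantities
\begin{gather*}
 d(E):=\frac{f(E)-m(q+1)}{q},\qquad h(E):=d(E)\bigl(d(E)+1\bigr)\qquad(E\in\cE),\\
 \varphi(x):=f(x)\bigl(f(x)-1\bigr),\qquad \Phi:=\varphi(\cQ),\qquad A:=(q+1)m(m-1).
\end{gather*}
Note that $\varphi\geq0$, that $\varphi=0$ for an $m$-ovoid, and that $0\leq A\leq qm^2$ for $0\leq m\leq q+1$.

\subsection{The square class of a triple}

For pairwise non-collinear points $x=\la\bfx\ra$, $y=\la\bfy\ra$, $z=\la\bfz\ra$ of $\cQ$, define
\[
 \epsilon(x,y,z):=\chi\Bigl(-\frac{2B(\bfx,\bfy)B(\bfy,\bfz)B(\bfz,\bfx)}{\disc(Q)}\Bigr)\in\{\pm1\}.
\]
The first assertion of the next lemma is the criterion of \cite{BOP2004} that is used in \cite{LX2026}.

\begin{lemma}\label{lem_triple}
Let $x,y,z$ be pairwise non-collinear, and put $\epsilon=\epsilon(x,y,z)$. Exactly $1+\epsilon$ points of $\cQ$ are collinear with all three points, and exactly $(q-\epsilon)/2$ members of $\cE$ contain all three.
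\end{lemma}

\begin{proof}
The Gram determinant of $\bfx,\bfy,\bfz$ is $2B(\bfx,\bfy)B(\bfy,\bfz)B(\bfz,\bfx)\neq0$. So $L=\la\bfx,\bfy,\bfz\ra^\perp$ is a non-degenerate line, and its Gram determinant $D$ satisfies $\chi(-D)=\epsilon$. Thus $L$ has $1+\epsilon$ singular points. Its other $q-\epsilon$ points are divided equally between the two square classes of $Q$.
\end{proof}

\begin{lemma}\label{lem_signsum}
Let $f$ be a weighted $m$-ovoid, and let $x,y$ be non-collinear. Then
\[
 \sum_{z\notin x^\perp\cup y^\perp}\epsilon(x,y,z)f(z)=q\bigl(2m-f(x)-f(y)-f(x^\perp\cap y^\perp)\bigr).
\]
\end{lemma}

\begin{proof}
Put $a=f(x)$, $b=f(y)$, $t=f(x^\perp\cap y^\perp)$ and $Z=\cQ\setminus(x^\perp\cup y^\perp)$. By \eqref{eqn_basic},
\begin{equation}\label{eqn_Z}
 f(Z)=m(q^2-2q-1)+q(a+b)+t.
\end{equation}
Let $u$ be one of the $q+1$ points collinear with both $x$ and $y$. The points of $Z$ collinear with $u$ are the points other than $u$ on the $q-1$ lines through $u$ different from $ux$ and $uy$. Hence Lemma \ref{lem_triple} gives
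\[
 \sum_{z\in Z}\bigl(1+\epsilon(x,y,z)\bigr)f(z)=\sum_u(q-1)\bigl(m-f(u)\bigr)=(q-1)\bigl(m(q+1)-t\bigr).
\]
Now subtract \eqref{eqn_Z}.
\end{proof}

A similar sign, attached to triples of non-singular points, restricts the configurations of tangent sections.

\begin{lemma}\label{lem_six}
Among any six pairwise tangent members of $\cE$, some three have a common point.
\end{lemma}

\begin{proof}
Write the sections as $E_i=\la\bfw_i\ra^\perp\cap\cQ$ for $1\leq i\leq6$. After scaling, $B(\bfw_i,\bfw_i)=c\neq0$ is independent of $i$. Tangency means that $\la\bfw_i,\bfw_j\ra$ is degenerate, so $B(\bfw_i,\bfw_j)=c\,e_{ij}$ with $e_{ij}=\pm1$.

Suppose that $e_{ij}e_{jk}e_{ki}=1$ for distinct $i,j,k$. Changing signs of the vectors, we may assume that all three factors equal $1$. Then $\bfw_i-\bfw_j$ is a nonzero singular vector orthogonal to $\bfw_i,\bfw_j,\bfw_k$, and it spans a common point of $E_i,E_j,E_k$.

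Otherwise all triple products equal $-1$. Choose signs so that $e_{1j}=-1$ for $j>1$. Then $e_{ij}=-1$ for all $i\neq j$, and the Gram matrix is $c(2I_6-J_6)$, where $J_6$ is the all-one matrix. Its determinant is $-2^7c^6\neq0$, which is impossible as $\dim V=5$.
\end{proof}

\subsection{A congruence}

The following lemma is due to Ball \cite{Ball2004} in the case of ovoids; see also \cite{BGS2006,BLP2009}. We include a proof because we need it for weighted $m$-ovoids.

\begin{lemma}\label{lem_congruence}
Let $f$ be a weighted $m$-ovoid. Then $f(E)\equiv m\pmod p$ for all $E\in\cE$. In particular, if $q$ is prime, then $d(E)$ is an integer.
\end{lemma}

\begin{proof}
Consider the form $P(\bfv)=\sum_{\la\bfx\ra\in\cQ}f(\la\bfx\ra)B(\bfv,\bfx)^{q-1}$ of degree $q-1$ over $\F_q$. For nonzero $\bfv\in V$, its value is the image in $\F_q$ of $f(\cQ)-f(\la\bfv\ra^\perp)$. By \eqref{eqn_basic}, this value is zero unless $\la\bfv\ra^\perp\cap\cQ$ is elliptic. An elliptic section contains no line, so $P$ vanishes at all points of the plane $\ell^\perp$ for each line $\ell$ of $\cQ$. As $\deg P<q$, the restriction of $P$ to $\ell^\perp$ is the zero polynomial.

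Let $E=\la\bfw\ra^\perp\cap\cQ$ and $x\in E$. The solid $x^\perp$ contains the $q+1$ distinct planes $\ell^\perp$ with $x\in\ell$. The restriction of $P$ to $x^\perp$ is therefore divisible by $q+1$ pairwise non-proportional linear forms, and so it is zero. Hence $P(\bfw)=0$, that is, $f(E)\equiv f(\cQ)\equiv m\pmod p$.
\end{proof}

\subsection{Moment identities}

In this subsection, $f$ is a weighted $m$-ovoid.

\begin{lemma}\label{lem_first}
For non-collinear points $x$ and $y$, we have
\begin{align}
 \sum_{E\ni x}d(E)&=q(q-1)\bigl(f(x)-m\bigr),\label{eqn_onepoint}\\
 \sum_{E\ni x,y}d(E)&=q\bigl(f(x)+f(y)\bigr)+f(x^\perp\cap y^\perp)-m(q+1).\label{eqn_twopoint}
\end{align}
\end{lemma}

\begin{proof}
Keep the notation $a,b,t,Z$ from the proof of Lemma \ref{lem_signsum}, and put $\lambda=q(q-1)/2$. Since $f(\cQ\setminus x^\perp)=mq(q-1)+qa$,
\[
 q\sum_{E\ni x}d(E)=q\lambda a+\lambda\bigl(mq(q-1)+qa\bigr)-q\lambda m(q+1)=2q\lambda(a-m).
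\]
This is \eqref{eqn_onepoint}. Next, by Lemmas \ref{lem_triple} and \ref{lem_signsum} and \eqref{eqn_Z},
\[
 \sum_{E\ni x,y}f(E)=\lambda(a+b)+\sum_{z\in Z}\frac{q-\epsilon(x,y,z)}2f(z)
 =\frac q2\bigl(m(q^2-2q-3)+2q(a+b)+2t\bigr).
\]
Subtracting $\lambda m(q+1)$ and dividing by $q$ gives \eqref{eqn_twopoint}.
\end{proof}

\begin{thm}\label{thm_local}
For every $x\in\cQ$,
\begin{equation}\label{eqn_local}
 \sum_{E\ni x}h(E)=A+q(q+3-4m)f(x)+\Phi+2q\varphi(x)-2\varphi(x^\perp).
\end{equation}
\end{thm}

\begin{proof}
Put $a=f(x)$ and $W=m(q-1)+a$. If $x\in E$, then $qd(E)=a-m(q+1)+f(E\setminus x^\perp)$. Multiply by $d(E)$, sum over $E\ni x$, and apply Lemma \ref{lem_first}. This gives
\begin{align*}
 q\sum_{E\ni x}d(E)^2&=q(q-1)(a-m)\bigl(a-m(q+1)\bigr)\\
 &\quad+\sum_{y\notin x^\perp}f(y)\bigl(qa-m(q+1)+qf(y)+f(x^\perp\cap y^\perp)\bigr).
\end{align*}
Here $\sum_{y\notin x^\perp}f(y)=qW$ and $\sum_{y\notin x^\perp}f(y)^2=qW+\Phi-\varphi(x^\perp)$. If $u$ is collinear with $x$, then $f(u^\perp\setminus x^\perp)=q(m-f(u))$. Therefore
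\begin{align*}
 \sum_{y\notin x^\perp}f(y)f(x^\perp\cap y^\perp)
 &=q\sum_{u\in x^\perp\setminus\{x\}}f(u)\bigl(m-f(u)\bigr)\\
 &=q\bigl((m-1)(q+1)(m-a)-\varphi(x^\perp)+\varphi(x)\bigr).
\end{align*}
Substituting these three sums, dividing by $q$ and adding \eqref{eqn_onepoint}, we obtain
\[
 \sum_{E\ni x}h(E)=A-4qma+(2q-1)a^2+(q^2+q+1)a+\Phi+\varphi(x)-2\varphi(x^\perp).
\]
The result follows from $a^2=a+\varphi(x)$.
\end{proof}

\begin{corollary}\label{cor_sums}
We have
\begin{equation}\label{eqn_total}
 \sum_{E\in\cE}h(E)=m^2(q-1)^2+m(q-1)+(q-1)\Phi.
\end{equation}
Moreover, for every $E\in\cE$,
\begin{align}
 \sum_{E'\sim E}d(E')&=-2mq(q-1)-(q-1)^2d(E),\label{eqn_tangent_d}\\
 \sum_{E'\sim E}h(E')&=2A+2\Phi-4\varphi(E)+(q-1)h(E)-q(q+3-4m)d(E).\label{eqn_tangent_h}
\end{align}
\end{corollary}

\begin{proof}
Sum \eqref{eqn_onepoint} and \eqref{eqn_local} over all $x\in\cQ$, noting that $|x^\perp\cap\cQ|=q^2+q+1$, and divide by $q^2+1$. We get $\sum_E d(E)=-mq^2(q-1)$ and
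\[
 \sum_Eh(E)=(q+1)A+qm(q+3-4m)+(q-1)\Phi,
\]
which is \eqref{eqn_total}. Next sum the same two identities over $x\in E$, using $f(E)=m(q+1)+qd(E)$ and $\sum_{x\in E}\varphi(x^\perp)=(q+1)\Phi-q\varphi(E)$. The right-hand sides become $q^2(q-1)\bigl(d(E)-m(q-1)\bigr)$ and
\[
 (q^2+1)A+q(q+3-4m)\bigl(m(q+1)+qd(E)\bigr)+(q^2-2q-1)\Phi+4q\varphi(E),
\]
respectively. Now \eqref{eqn_average} with $k=d$ and $k=h$ gives \eqref{eqn_tangent_d} and \eqref{eqn_tangent_h}.
\end{proof}

\begin{corollary}\label{cor_inequalities}
Suppose that $q$ is prime. Then $h\geq0$ on $\cE$. For every $E\in\cE$, the integer $d=d(E)$ satisfies
\begin{align}
 q(q+3-4m)d-(q-1)d(d+1)&\leq2A+2\Phi,\label{eqn_upper}\\
 -(q^2-6q+1+4mq)d-(q-1)d^2&\leq2A+2\Phi+4mq(q-1).\label{eqn_lower}
\end{align}
If $d\geq0$ and $0\leq m\leq q+1$, then
\begin{equation}\label{eqn_gap}
 d(q+2-4m-d)\leq2m^2+2\Phi/q.
\end{equation}
\end{corollary}

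\begin{proof}
By Lemma \ref{lem_congruence}, each $d(E')$ is an integer, so $h(E')\geq0$ and $h(E')-2d(E')=d(E')(d(E')-1)\geq0$. Summing these inequalities over $E'\sim E$ and using Corollary \ref{cor_sums}, we obtain \eqref{eqn_upper} and \eqref{eqn_lower}. For $d\geq0$, the left side of \eqref{eqn_upper} is at least $qd(q+2-4m-d)$. Since $A\leq qm^2$, this proves \eqref{eqn_gap}.
\end{proof}

\section{The case of small \texorpdfstring{$m$}{m}}\label{sec:3}

In this section and the next, $q$ is an odd prime and $\cO$ is an $m$-ovoid of $\cQ$ with $2\leq m\leq q-1$. The symbols $f,d,h,A$ refer to $\cO$, so that $\Phi=0$. Put $\Delta:=\max_{E\in\cE}d(E)$.

\begin{lemma}\label{lem_third}
For every $E\in\cE$, we have $h(E)\leq A$. Furthermore,
\begin{equation}\label{eqn_third}
 \sum_{E\in\cE}d(E)h(E)=m\bigl((q^2+1)(q+3-4m)-m(q+1)(q+1-2m)\bigr).
\end{equation}
In particular, if $q\geq5m$, then
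\begin{equation}\label{eqn_moments}
 \sum_{E\in\cE}h(E)\leq m^2q^2\qquad\text{and}\qquad\sum_{E\in\cE}d(E)h(E)\geq mq^2(q-5m).
\end{equation}
\end{lemma}

\begin{proof}
Since $|E|\equiv1\not\equiv m\pmod q$, Lemma \ref{lem_congruence} shows that $E$ has a point $x\notin\cO$. At this point, \eqref{eqn_local} reads $\sum_{E'\ni x}h(E')=A$, and all terms are non-negative. Thus $h(E)\leq A$.

Summing \eqref{eqn_local} over $x\in\cO$ gives
\[
 \sum_E\bigl(m(q+1)+qd(E)\bigr)h(E)=m(q^2+1)\bigl(A+q(q+3-4m)\bigr).
\]
Together with \eqref{eqn_total}, this yields \eqref{eqn_third}. The bounds \eqref{eqn_moments} follow from \eqref{eqn_total}, \eqref{eqn_third} and $(q+1)(q+1-2m)\leq q^2$.
\end{proof}

\begin{proposition}\label{prop_sqrt}
We have $m>\sqrt q-4$.
\end{proposition}

\begin{proof}
Assume instead that $q\geq(m+4)^2$. Since $h\geq0$, it follows from \eqref{eqn_moments} that $\Delta\geq q/m-5>m$. By \eqref{eqn_gap},
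\[
 \Delta(q+2-4m-\Delta)\leq2m^2.
\]
Hence $q+2-4m-\Delta<2m$, and so $\Delta>q-6m>m^2$. Using the displayed inequality again, we find $q+2-4m-\Delta\leq2$, that is, $\Delta\geq q-4m$. On the other hand, $\Delta^2\leq A\leq qm^2$ by Lemma \ref{lem_third}. Thus $q-4m\leq m\sqrt q$, and $m\geq q/(\sqrt q+4)>\sqrt q-4$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_two}]
Let $m=2$ and $q\geq11$, so that $A=2(q+1)$. By \eqref{eqn_total} and \eqref{eqn_third},
\[
 \sum_E\bigl(d(E)-2\bigr)h(E)=2(q^3-11q^2+11q-1)>0.
\]
Hence $\Delta\geq3$. By \eqref{eqn_upper}, the number
\[
 T:=q(q-5)\Delta-(q-1)\Delta(\Delta+1)-4(q+1)
\]
is at most $0$. If $\Delta=3$, then $T=3q^2-31q+8$. If $\Delta=4$, then $T=4(q^2-11q+4)$. If $\Delta\geq5$, then the bound $\Delta(\Delta+1)\leq2(q+1)$ of Lemma \ref{lem_third} gives $T\geq3q^2-29q-2$. All three expressions are positive for $q\geq11$, a contradiction.
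\end{proof}

\section{The general case}\label{sec:4}

To prove Theorem \ref{thm_main}, we assume throughout this section that
\begin{equation}\label{eqn_assumption}
 2\leq m\leq q^{2/3}/10,
\end{equation}
and derive a contradiction. Put $v=q^{1/6}$. Then $v>2$, and Proposition \ref{prop_sqrt} gives $v^3(10-v)<40$. This inequality fails for $2\leq v\leq9.9$, so $v>9.9$. Since $m>v^3-4$ and $q/m\geq10v^2$, we have
\begin{equation}\label{eqn_large}
 m>900\qquad\text{and}\qquad q>900m.
\end{equation}

The bound $h(E)\leq A$ is of no use once $m$ exceeds $\sqrt q$. We show instead that $\cO$ is close to a union of elliptic sections, and then study the difference.

\subsection{Heavy sections}

Call $E\in\cE$ \emph{heavy} if $d(E)>q-5m$. For a heavy section,
\begin{equation}\label{eqn_missing}
 |E\setminus\cO|=q^2+1-m(q+1)-qd(E)\leq4mq.
\end{equation}

\begin{lemma}\label{lem_heavy}
There are more than $0.99m$ heavy sections.
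\end{lemma}

\begin{proof}
Let $E$ be a section that is not heavy, and put $d=d(E)$. We claim that $d\leq3m^2/q$. We may assume that $d\geq0$, so that $d(q-4m-d)\leq2m^2$ by \eqref{eqn_gap}. For $m\leq d\leq q-5m$, the left side would be at least $m(q-5m)>2m^2$. Hence $d<m$, and $d\leq2m^2/(q-5m)\leq3m^2/q$, as claimed.

Every section has $d(E)\leq q-1$, and therefore $d(E)h(E)\leq q^3$. If $r_0$ is the number of heavy sections, then \eqref{eqn_moments} gives
\[
 mq^2(q-5m)\leq r_0q^3+\frac{3m^2}{q}\,m^2q^2.
\]
By \eqref{eqn_assumption} and \eqref{eqn_large},
\[
 \frac{r_0}{m}\geq1-\frac{5m}{q}-\frac{3m^3}{q^2}\geq1-\frac5{900}-\frac3{1000}>0.99.\qedhere
\]
\end{proof}

\subsection{The residual weighted ovoid}

Choose distinct heavy sections $E_1,\ldots,E_r$ with $0.99m<r\leq m$, and put $\mu:=m-r$. Let $F(x)$ be the number of indices $i$ with $x\in E_i$. Then
\[
 g:=f-F
\]
is a weighted $\mu$-ovoid, where $0\leq\mu<m/100$. Denote the quantities attached to $g$ by $d_g$, $\Phi_g$ and $A_g$. Put $s_i:=-d_g(E_i)$ and $s:=\max_is_i$. By definition,
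\begin{equation}\label{eqn_si}
 qs_i=\mu(q+1)+|E_i\setminus\cO|+\sum_{j\neq i}|E_i\cap E_j|.
\end{equation}
By \eqref{eqn_missing}, the right side is at most $(m-1)(q+1)+4mq\leq5mq$. Thus $\mu\leq s\leq5m$.

The value of $g(g-1)$ is $F(F-1)$ on $\cO$, and $F(F-1)+2F$ off $\cO$. Hence
\begin{equation}\label{eqn_Phig}
 \Phi_g=\sum_{i=1}^r\Bigl(\sum_{j\neq i}|E_i\cap E_j|+2|E_i\setminus\cO|\Bigr)\leq2qms,
 \qquad A_g\leq q\mu^2\leq qms.
\end{equation}

\begin{lemma}\label{lem_tangent}
We have $s\leq m/20$. In particular, for each $i$ there are at most $m/20$ indices $j\neq i$ such that $E_j$ is not tangent to $E_i$.
\end{lemma}

\begin{proof}
Apply \eqref{eqn_lower} to $g$ and a section $E_i$ with $s_i=s$. By \eqref{eqn_Phig},
\[
 sq(q-6-s)\leq s\bigl(q^2-6q+1+4\mu q-(q-1)s\bigr)\leq6qms+4\mu q^2.
\]
As $s\leq5m$, this gives $s(q-6-11m)\leq4\mu q$. By \eqref{eqn_large}, $q-6-11m>4q/5$, and so $s\leq5\mu\leq m/20$. Finally, each $E_j$ with $j\neq i$ that is not tangent to $E_i$ contributes $q+1$ to the right side of \eqref{eqn_si}.
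\end{proof}

\begin{lemma}\label{lem_multiplicity}
For every $x\in\cQ$, we have $F(x)\leq1+m/1000$.
\end{lemma}

\begin{proof}
We may assume that $F(x)\geq2$. Put $b=-g(x)$, so that $F(x)-1\leq b\leq m$. Apply \eqref{eqn_local} to $g$. Its left side is non-negative, whence
\[
 0\leq A_g-q(q+3-4\mu)b+\Phi_g+2qb(b+1).
\]
By \eqref{eqn_Phig}, $b(q+1-4\mu-2b)\leq3ms$. The second factor on the left exceeds $3q/4$. Lemma \ref{lem_tangent} and \eqref{eqn_large} now give $b\leq4ms/q\leq m/1000$.
\end{proof}

\begin{proposition}\label{prop_twothirds}
No $m$-ovoid of $\cQ$ satisfies \eqref{eqn_assumption}.
\end{proposition}

\begin{proof}
Choose six distinct sections from $E_1,\ldots,E_r$, in order and uniformly at random. Note that $r-2\geq0.98m$. By Lemma \ref{lem_tangent}, a given one of the $15$ pairs fails to be tangent with probability at most $(m/20)/(r-1)$. For a given one of the $20$ triples, consider the event that its first two sections are tangent and the third passes through their common point. By Lemma \ref{lem_multiplicity}, this has probability at most $(m/1000)/(r-2)$. Since
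\[
 \frac1{0.98}\Bigl(\frac{15}{20}+\frac{20}{1000}\Bigr)<1,
\]
there are six pairwise tangent sections no three of which have a common point. This contradicts Lemma \ref{lem_six}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Propositions \ref{prop_sqrt} and \ref{prop_twothirds} to the $m$-ovoid and to its complement, which is a $(p+1-m)$-ovoid with $2\leq p+1-m\leq p-1$.
\end{proof}

\section{The higher-rank case}\label{sec:5}

Weighted $m$-ovoids of $\cQ(2n,q)$ are defined as before, with generators in place of lines. In this section they all take non-negative values, and hence values at most $m$. We write $\Phi(f)=\sum_xf(x)(f(x)-1)$. A weighted $m$-ovoid of $\cQ(2n,q)$ has total weight $m(q^n+1)$. Throughout the section, $q$ is a prime, $m\geq1$, and
\begin{equation}\label{eqn_rank_assumption}
 q\geq10^{18}m^9.
\end{equation}

The lines of $\cQ(2n,q)$ through a point $x$ are the points of a quadric $\cQ(2n-2,q)$ in $x^\perp/x$. The function $f_x(\ell):=f(\ell\setminus\{x\})$ is a weighted $(m-f(x))$-ovoid of this quadric. It need not be a characteristic function when $f$ is, but it is close to one on average.

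\begin{lemma}\label{lem_projection}
Let $n\geq3$, and let $f$ be a weighted $m$-ovoid of $\cQ(2n,q)$ with $\Phi(f)\leq2m^2q$. There are at least $q^{2n-1}$ points $x$ with $f(x)=0$, and the average of $\Phi(f_x)$ over these points is at most $2m^2q$.
\end{lemma}

\begin{proof}
The number of points with $f(x)=0$ is at least
\[
 (q^n+1)\Bigl(\frac{q^n-1}{q-1}-m\Bigr)\geq(q^n+1)(q^{n-1}+1)\geq q^{2n-1}.
\]
For such a point, $\Phi(f_x)=\varphi(x^\perp)+\sum f(y)f(z)$, where the sum is over the ordered pairs of distinct points $y,z\neq x$ on a line of the quadric through $x$. Each point $y$ is collinear with fewer than $q^{2n-1}/(q-1)$ points, and these have total weight at most $m(q^{n-1}+1)$. Therefore
\[
 \sum_{f(x)=0}\Phi(f_x)\leq\frac{q^{2n-1}}{q-1}\Phi(f)+(q-1)m^2(q^n+1)(q^{n-1}+1).
\]
The average is thus at most $\Phi(f)/(q-1)+(q-1)m^2\leq2m^2q$.
\end{proof}

\begin{lemma}\label{lem_weighted}
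Let $f$ be a weighted $m$-ovoid of $\cQ(4,q)$ with $\Phi=\Phi(f)\leq4m^2q$. Then some $E\in\cE$ contains at least $q^2/3$ points of the support of $f$.
\end{lemma}

\begin{proof}
If $f(x)\geq1$, then the right side of \eqref{eqn_local} is at least $q(q+3-4m)-\Phi\geq q^2/2$. Multiplying by $f(x)$ and summing over $x$, we get $\sum_Ef(E)h(E)\geq mq^4/2$. By \eqref{eqn_total}, $\sum_Eh(E)\leq5m^2q^2$. Hence some $E$ has $f(E)\geq q^2/(10m)>m(q+1)$, and so $d(E)\geq1$. By \eqref{eqn_gap}, $d(E)(q+2-4m-d(E))\leq10m^2$, which forces $d(E)>q/2$. Thus $f(E)>q^2/2$, and $E$ contains at least $f(E)-\Phi\geq q^2/3$ points of the support.
\end{proof}

An \emph{elliptic solid} of $\cQ(6,q)$ is a solid $U$ meeting the quadric in an elliptic quadric. Its polar plane $U^\perp$ meets the quadric in a conic $C_U$.

\begin{lemma}\label{lem_solid}
Let $f$ be a weighted $m$-ovoid of $\cQ(6,q)$, and let $U$ be an elliptic solid. Then
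\[
 \sum_{x\in C_U}f(\la x,U\ra)\leq2mq^2+2qf(U).
\]
\end{lemma}

\begin{proof}
Put $u=f(U)$, $w=f(C_U)$ and $N=m(q^2+1)$. Project the points outside $U$ from $U$ to $U^\perp$. Let $c_0,c_1,c_2$ be the total weights sent to the points of $C_U$, to its external points and to its internal points, respectively.

If $\ell$ is the tangent line to $C_U$ at $x$, then $\la\ell,U\ra=x^\perp$ has weight $N-q^2f(x)$. If $\ell$ is a line of $U^\perp$ external to $C_U$, then $\la\ell,U\ra$ meets $\cQ(6,q)$ in a hyperbolic quadric, and counting along its planes shows that it has weight $N$. Summing over all points, over the tangent lines and over the external lines, we obtain
\begin{align*}
 c_0+c_1+c_2&=m(q^3+1)-u,\\
 c_0+2c_1&=(q+1)(N-u)-q^2w,\\
 (q-1)c_1+(q+1)c_2&=q(q-1)(N-u).
\end{align*}
Subtracting the last two equations from $q+1$ times the first gives $c_0=m(q-1)^2+(q-1)u+qw$. The sum in the lemma equals $c_0+(q+1)u$, and $w\leq m(q+1)$.
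\end{proof}

\begin{proposition}\label{prop_rank3}
There is no weighted $m$-ovoid $f$ of $\cQ(6,q)$ with $\Phi(f)\leq2m^2q$.
\end{proposition}

\begin{proof}
Suppose that $f$ exists, and let $S$ be its support, so that $|S|\leq2mq^3$. By Lemma \ref{lem_projection}, there is a set $X$ of at least $q^5/2$ points $x\notin S$ with $\Phi(f_x)\leq4m^2q$. For $x\in X$, Lemma \ref{lem_weighted} provides a projective $4$-space $K_x$ with $x\in K_x\subseteq x^\perp$ such that $K_x/x$ carries an elliptic quadric, at least $q^2/3$ points of which are images of points of $S$.

Count the pairs consisting of a point $x\in X$ and an ordered quadruple of points of $S\cap K_x$ whose images span $K_x/x$. A plane contains at most $q+1$ points of an elliptic quadric, so there are at least
\[
 \frac{q^5}2\Bigl(\frac{q^2}4\Bigr)^4=\frac{q^{13}}{512}
\]
such pairs. In each of them, the quadruple spans an elliptic solid $U$, with $x\in C_U$ and $K_x=\la x,U\ra$. Since $f(K_x)\geq q^2/3$, Lemma \ref{lem_solid} shows that a given quadruple occurs in at most $6m+6f(U)/q$ pairs.

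Put $\alpha=10^{-6}m^{-4}$, and call an elliptic solid \emph{rich} if $f(U)\geq\alpha q^2$. The solids that are not rich account for at most
\[
 (2mq^3)^4(6m+6\alpha q)\leq q^{13}/1024
\]
pairs, by \eqref{eqn_rank_assumption}. Any one solid accounts for at most $(q+1)(q^2+1)^4\leq2q^9$ pairs. Hence the number $R$ of rich solids satisfies $R\geq q^4/2048$.

A rich solid contains at least $\alpha q^2-\Phi(f)\geq\alpha q^2/2$ points of $S$. If $t$ rich solids lie in a subspace containing at most $M$ points of $S$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn_CS}
 \sum_{U,U'}|S\cap U\cap U'|\geq\frac{t^2\alpha^2q^4}{4M},
\end{equation}
where the sum is over all ordered pairs of these solids. Two distinct elliptic solids share at most $q+1$ points of the quadric, and at most two unless they meet in a plane. Put $\beta=\alpha^2q/(8m)$. By \eqref{eqn_rank_assumption}, $\beta>10^5$.

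The polar line of a projective $4$-space either has a singular point or has points of both square classes. So the $4$-space lies in a tangent or a hyperbolic hyperplane, and has weight at most $m(q^2+1)\leq2mq^2$. If it contains $t$ rich solids, then \eqref{eqn_CS} gives $t^2\beta q\leq t(q^2+1)+t^2(q+1)$, whence $t\leq q$. A solid lies in $q^2+q+1$ projective $4$-spaces, so it meets at most $q(q^2+q+1)$ rich solids in a plane. Applying \eqref{eqn_CS} to all rich solids, with $M=2mq^3$, we find
\[
 \beta R^2\leq R(q^2+1)+Rq(q^2+q+1)(q+1)+2R^2\leq2Rq^4+2R^2\leq4098R^2.
\]
This contradicts $\beta>10^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rank}]
If $m\leq p^{1/9}/100$, then \eqref{eqn_rank_assumption} holds with $q=p$. An $m$-ovoid of $\cQ(2n,p)$ has $\Phi=0$. Applying Lemma \ref{lem_projection} $n-3$ times, we reach a weighted $m$-ovoid of $\cQ(6,p)$ with $\Phi\leq2m^2p$. This is excluded by Proposition \ref{prop_rank3}.
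\end{proof}

\section{Concluding remarks}\label{sec:6}

The dual of $\cQ(4,q)$ is the symplectic quadrangle $W(3,q)$, and an $m$-ovoid corresponds to a set of totally isotropic lines covering each point of $\PG(3,q)$ exactly $m$ times. In this language, Theorem \ref{thm_main} says that, for an odd prime $p$, such a cover with $1\leq m\leq p^{2/3}/10$ is a symplectic spread. Theorem \ref{thm_local} also recovers the classification in \cite{BGS2006}. Indeed, for $m=1$ we have $A=0$, so every section with $h(E)>0$ is contained in the ovoid, and such a section exists by \eqref{eqn_total}.

Two questions are left open. First, our theorems concern prime fields only. The moment identities hold for every odd $q$, but for non-prime $q$ Lemma \ref{lem_congruence} does not show that $d(E)$ is an integer, and we can no longer conclude that $h\geq0$. In particular, we do not decide whether $\cQ(4,q)$ has a $2$-ovoid when $q>9$ is odd and not prime. Second, there is a gap between the bound $p^{2/3}/10$ and the value $(p-1)/2$ attained in \cite{FMX2016,FT2020}. We do not know whether the least $m\geq2$ for which $\cQ(4,p)$ has an $m$-ovoid grows linearly with $p$.

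\end{document}
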